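\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\der}{{\rm d}}
\newcommand{\dz}{\wedge}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[The Bianchi identity and CR embeddings]
{The Bianchi identity and the embedding of 3-dimensional CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hill, Lewandowski and Nurowski
that a strictly pseudoconvex 3-dimensional CR manifold is locally
embeddable if it lifts to a Ricci flat spacetime of locally constant
Petrov type. The Einstein equations are neither integrated along the null
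geodesics nor reduced to the CR manifold. In a suitable null coframe one
connection form is the differential of a CR function, and the Bianchi
identity says that a root of the first nonzero Weyl scalar defines a closed
2-form. A primitive of this form yields the second CR function. One
calculation covers the types $II$, $D$, $III$ and $N$, with any
cosmological constant.
\vskip5pt\centerline{\small\textbf{MSC classification}: 32V30, 32V10, 83C20}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{CR structures in dimension three}
A \emph{CR structure} on a 3-manifold $M$ is given by a real 1-form
$\lambda$ and a complex 1-form $\mu$ with
$\lambda\dz\mu\dz\bar\mu\neq0$. The pair $(f\lambda,\,h\mu+p\lambda)$,
with $f\neq0$ real and $h\neq0$, $p$ complex, gives the same structure.
Here and below `$\neq0$' means `nowhere zero'. The structure is
\emph{strictly pseudoconvex} if $\lambda\dz\der\lambda\neq0$.

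A \emph{CR function} is a complex function $\zeta$ whose differential is a
combination of $\lambda$ and $\mu$. For such a function
$\der\zeta\dz\der\bar\zeta\neq0$ exactly when the coefficient of $\mu$ is
nonzero. The manifold is \emph{locally embeddable} in $\bbC^2$ if near each
point it has two CR functions with $\der\zeta\dz\der\eta\neq0$; the
embedding is then $(\zeta,\eta)$. This can fail badly: Nirenberg \cite{ni}
found smooth structures all of whose CR functions near a point are constant.

\subsection{Lifts to spacetimes}
Let $\cM$ be the product of $M$ and an interval with coordinate $r$. A
\emph{lift} of the CR structure is a Lorentzian metric
\begin{equation}\label{met}
g=2P^2\,[\,\mu\bar\mu+\lambda(\der r+Q\mu+\bar Q\bar\mu+H\lambda)\,]
\end{equation}
on $\cM$, where $P\neq0$ and $H$ are real functions and $Q$ is a complex
function. The integral curves of $k=\partial_r$ form a shearfree congruence
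of null geodesics. The congruence is \emph{diverging} where its expansion
$2P_r/P$ is nonzero, that is, where $\mathcal L_kg$ does not vanish on
$k^\perp$.

The complex vectors on $\cM$ annihilated by $\lambda$ and $\mu$ form an
involutive, totally null distribution $N$ of rank two, the distribution of
\emph{$\alpha$ planes}. We write $Ric(g)|_N=0$ if the complexified Ricci
tensor vanishes on $N\times N$. This holds for every Einstein lift, because
$N$ is totally null. An \emph{aligned null Maxwell field} is a closed
2-form $\cF=f\lambda\dz\mu$ on $M$ with $f\neq0$, or its pullback to $\cM$.

\subsection{From Einstein metrics to embeddings}
The link between the field equations and embeddability was found by
Lewandowski, Nurowski and Tafel \cite{lnt}. Hill, Lewandowski and Nurowski
\cite[Theorem 2.4]{hln} proved that a strictly pseudoconvex $M$ is locally
embeddable if it has a Ricci flat lift of locally constant Petrov type.
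They solve for the $r$ dependence of all the functions in (\ref{met}),
reduce the remaining Einstein equations to $M$, and calculate the Weyl
scalars of the resulting metric. The second CR function is extracted from
these formulas separately for the types $II$ or $D$, $III$, and $N$, and
from twistor space for type $0$. The later embeddability results of Schmalz
and Ganji \cite{sg} and of Taghavi-Chabert \cite{tc} also rest on solving
for the $r$ dependence.

We show that this reduction can be omitted. Its place is taken by
Proposition~\ref{key}, whose proof is one substitution into the Bianchi
identity. The cosmological constant drops out of that identity. In the
reduced equations it produces extra terms (see also \cite{zf}), and for
this reason the types $III$ and $N$ are treated in \cite{hln} only when it
is zero.

The ingredients have a long history. We use the calculus of self-dual
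2-forms of \cite{cdd,pl}. Lemma~\ref{gs} is a form of the Goldberg--Sachs
theorem \cite{gs,ghn}. The first CR function is obtained as in
\cite{dks,ksmh,hln}, and the normalization of the coframe that goes with it
is the classical one of \cite{dks,ksmh}. Lemma~\ref{jac} is due to
Jacobowitz \cite{ja}, and Lemma~\ref{kerr} is the calculation behind the
Kerr theorem \cite[\S7.4]{pr}. All of these are proved below. Roots of
curvature quantities occur, within the reduced equations, in
\cite{lnt,hln}. The likeness between the Bianchi identity for the leading
Weyl scalar and the null Maxwell equation is also well known
\cite{so}, \cite[\S7.3]{pr}; for type $N$ it underlies the Weyl double copy
\cite{dc}. Our contribution is to use that likeness in the normalized
coframe, where it gives the embedding with no knowledge of the metric
functions.

\section{Embeddability theorems}
Every statement is local. The data may be of class $C^\infty$, or of a
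sufficiently high finite class, since each step loses only a bounded number
of derivatives. The first three theorems are Theorems 2.1--2.3 of
\cite{hln}.

\begin{theorem}\label{t1}
Suppose that $M$ has a lift with $Ric(g)|_N=0$ which is diverging over the
zeros of $\lambda\dz\der\lambda$. Then $M$ has a CR function $\zeta$ with
$\der\zeta\dz\der\bar\zeta\neq0$.
\end{theorem}

For strictly pseudoconvex structures the condition on divergence is empty,
and there is a converse.

\begin{theorem}\label{t2}
A strictly pseudoconvex $M$ has a lift with $Ric(g)|_N=0$ if and only if it
has a CR function $\zeta$ with $\der\zeta\dz\der\bar\zeta\neq0$.
\end{theorem}

A Maxwell field supplies the second CR function.

\begin{theorem}\label{t3}
A strictly pseudoconvex $M$ is locally embeddable in $\bbC^2$ if and only
if it has both
\begin{itemize}
\item[(i)] a lift with $Ric(g)|_N=0$, and
\item[(ii)] an aligned null Maxwell field.
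\end{itemize}
\end{theorem}

Curry \cite{cu} has shown that (ii) alone is not enough, which disproves a
conjecture of Trautman. In the main theorem (ii) is not assumed.

\begin{theorem}\label{main}
Let $M$ be a strictly pseudoconvex 3-dimensional CR manifold. Suppose that
it has a lift of locally constant Petrov type with $Ric(g)=\Lambda g$, for
some real constant $\Lambda$. Then $M$ is locally embeddable in $\bbC^2$.
\end{theorem}

The case $\Lambda=0$ is Theorem 2.4 of \cite{hln}. The Petrov types are
recalled in Section~\ref{types}. The Kerr and Taub--NUT metrics provide
examples on the regions where their congruences twist \cite{ksmh}. For the
opposite problem, that of lifting an embeddable structure to a solution of
the Einstein equations with pure radiation, see \cite[Theorem 2.5]{hln} and
\cite{ga}.

Besides the symmetries of the curvature tensor and the Bianchi identity,
the proofs use only the following classical local facts: the real Frobenius
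theorem, the Poincar\'e lemma, the existence of isothermal coordinates on a
Riemannian surface, the solvability of
$\partial\varphi/\partial\bar\zeta=b$ in the plane, and the conformal
flatness of a 4-dimensional metric with zero Weyl tensor.

\section{CR functions from the Einstein equations}
\subsection{The structure equations}
Write a lift as
$$g=2(\theta^1\theta^2+\theta^3\theta^4),$$
where $\theta^1$ is a multiple of $\mu$, $\theta^2=\bar\theta^1$,
$\theta^3$ is a real multiple of $\lambda$, and $\theta^4$ is real. We call
such a coframe \emph{adapted}. In the dual frame $e_4$ is a multiple of
$k$, and $N$ is spanned by $e_2$ and $e_4$. Raising or lowering an index
exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. We abbreviate
$\theta^{ij}=\theta^i\dz\theta^j$, and likewise for 3-forms. The
Levi-Civita connection and its curvature are
$$\Gamma_{ij}=g(e_i,\nabla e_j)=-\Gamma_{ji},\qquad
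\Omega_{ij}=\der\Gamma_{ij}+\Gamma_{ik}\dz\Gamma^k{}_j
=\tfrac12R_{ijkl}\theta^{kl}.$$
Only three connection forms will be needed:
$$A=\Gamma_{24},\qquad B=\Gamma_{12}+\Gamma_{34},\qquad C=\Gamma_{13}.$$

For a skew matrix of 2-forms $X_{ij}$ put
$$X_0=X_{24},\qquad X_1=-\tfrac12(X_{12}+X_{34}),\qquad X_2=X_{13}.$$
If $X$ is covariantly closed, i.e.\
$\der X_{ij}=\Gamma^k{}_i\dz X_{kj}+\Gamma^k{}_j\dz X_{ik}$, then writing
out the sums gives
\begin{equation}\label{B}
\der X_n=(2-n)\,A\dz X_{n+1}+(1-n)\,B\dz X_n-n\,C\dz X_{n-1},
\qquad n=0,1,2.
\end{equation}
The undefined forms $X_{-1}$ and $X_3$ have coefficient zero here. There is
no torsion, so (\ref{B}) applies to $\Sigma_{ij}=\theta_i\dz\theta_j$, for
which
$$\Sigma_0=\theta^{13},\qquad
\Sigma_1=\tfrac12(\theta^{12}+\theta^{34}),\qquad\Sigma_2=\theta^{24}.$$
By the Bianchi identity it also applies to $\Omega_{ij}$, for which
\begin{equation}\label{Om}
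\Omega_0=\der A-B\dz A,\qquad \Omega_1=-\tfrac12\der B-A\dz C.
\end{equation}
The components of the Ricci tensor $R_{jl}=g^{ik}R_{ijkl}$ on $N$ are
$R_{22}=2R_{2423}$, $R_{44}=2R_{2414}$ and $R_{24}=R_{2412}-R_{2434}$. Hence
\begin{equation}\label{ric}
Ric(g)|_N=0\quad\Longleftrightarrow\quad
\Omega_0\in{\rm span}(\Sigma_0,\Sigma_1,\Sigma_2).
\end{equation}

Let $\cI$ be the ideal of forms generated by $\theta^1$ and $\theta^3$. A
form lies in $\cI$ exactly when its product with $\Sigma_0$ is zero. We
write $\equiv$ for equality modulo multiples of $\Sigma_0$; thus a product
of two elements of $\cI$ is $\equiv0$. Every 1-form
$\gamma=\gamma_i\theta^i$ satisfies
\begin{equation}\label{alg}
2\gamma\dz\Sigma_1=(\gamma_1\theta^4-\gamma_3\theta^2)\dz\Sigma_0
+\gamma_2\theta^{234}+\gamma_4\theta^{124},
\end{equation}
and therefore
\begin{equation}\label{test}
\gamma\dz\Sigma_1\equiv0\quad\Longleftrightarrow\quad\gamma\in\cI.
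\end{equation}

Now $\Sigma_0$ is a multiple of $\mu\dz\lambda$, and so is every 3-form on
$M$. Thus $\der\Sigma_0\equiv0$, and consequently $\der\cI\subset\cI$.
Equation (\ref{B}) for $\Sigma_0$ gives $A\dz\Sigma_1\equiv0$, so that
$$A=\rho\,\theta^1+\tau\,\theta^3$$
for some functions $\rho$, $\tau$. Put $\omega=\rho\,\theta^4-\tau\,\theta^2$.
By (\ref{alg}) we have $2A\dz\Sigma_1=\omega\dz\Sigma_0$ and
$2\omega\dz\Sigma_1=A\dz\Sigma_2$. Hence (\ref{B}) yields
\begin{equation}\label{dS}
\der\Sigma_0=(B+\omega)\dz\Sigma_0,\qquad
\der\Sigma_1\equiv A\dz\Sigma_2=2\omega\dz\Sigma_1.
\end{equation}

\subsection{The first CR function}
We begin with the Goldberg--Sachs theorem, in the following form.

\begin{lemma}\label{gs}
If a lift has $Ric(g)|_N=0$, then $\Omega_0$ is a multiple of $\Sigma_0$.
\end{lemma}
\begin{proof}
Since $A\in\cI$, equation (\ref{Om}) shows that $\Omega_0\in\cI$. So by
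(\ref{ric}),
$$\Omega_0\equiv-2\psi\,\Sigma_1,\qquad \psi=-R_{2412}=-R_{2434}.$$
The coefficient of $\theta^{24}$ in $\Omega_1$ is
$-\tfrac12(R_{1224}+R_{3424})=\psi$, that is,
$\Omega_1-\psi\,\Sigma_2\in\cI$. In view of (\ref{dS}), the Bianchi
identity $\der\Omega_0=2A\dz\Omega_1+B\dz\Omega_0$ becomes
$$-2\,\der\psi\dz\Sigma_1-4\psi\,\omega\dz\Sigma_1
\equiv4\psi\,\omega\dz\Sigma_1-2\psi\,B\dz\Sigma_1.$$
Suppose that $\psi\neq0$ on some open set. There (\ref{test}) gives
$$\der\psi/\psi+4(B+\omega)-5B\in\cI.$$
Differentiating the first equation (\ref{dS}) shows that
$\der(B+\omega)\in\cI$. Hence $\der B\in\cI$. Then $\Omega_1\in\cI$ by
(\ref{Om}), which means $\psi=0$, a contradiction.
\end{proof}

\begin{proposition}\label{gauge}
Under the hypotheses of Theorem~\ref{t1} there is, near each point of
$\cM$, an adapted coframe and a complex function $\zeta$ such that
$$A=\der\zeta,\qquad \rho\neq0,\qquad B\in\cI.$$
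\end{proposition}
\begin{proof}
From $\rho=g(e_2,\nabla_{e_1}e_4)$ and $\theta^3=g(e_4,\cdot\,)$ we get
$$\rho-\bar\rho=\der\theta^3(e_1,e_2),\qquad
\rho+\bar\rho=(\mathcal L_{e_4}g)(e_1,e_2).$$
The first quantity is nonzero where $\lambda\dz\der\lambda$ is nonzero, and
the second where the congruence diverges. So $\rho\neq0$ in every adapted
coframe, and $A\dz\bar A\neq0$.

By Lemma~\ref{gs}, $A\dz\der A=A\dz\Omega_0=0$. The Frobenius theorem
therefore applies to ${\rm Re}\,A$ and ${\rm Im}\,A$. It gives independent
real functions $x$, $y$ such that $A$ is a multiple of $\der y+F\der x$,
with ${\rm Im}\,F\neq0$. Now $A\dz\der A=0$ says that
$\der F\dz\der x\dz\der y=0$, so $F=F(x,y)$. An isothermal coordinate
$\zeta$ for the plane metric $|\der y+F\der x|^2$, suitably oriented, then
satisfies $A=h\,\der\zeta$ with $h\neq0$.

Passing to the adapted coframe
$({\rm e}^{i\phi}\theta^1,{\rm e}^{-i\phi}\theta^2,s\theta^3,s^{-1}\theta^4)$
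multiplies $A=g(e_2,\nabla e_4)$ by $s{\rm e}^{i\phi}$. We choose
$s{\rm e}^{i\phi}=1/h$ and obtain $A=\der\zeta$. Then $A\dz B=\Omega_0$ is
a multiple of $\Sigma_0$. Contraction with any $Y\in N$ gives $B(Y)A=0$,
so $B\in\cI$.
\end{proof}

On a slice $r={\rm const}$, which we identify with $M$, the form
$\der\zeta=\rho\,\theta^1+\tau\,\theta^3$ is a combination of $\mu$ and
$\lambda$ in which $\mu$ has a nonzero coefficient. This proves
Theorem~\ref{t1}.

\subsection{From a CR function to a lift}
This subsection completes the proof of Theorem~\ref{t2}. It is not needed
for Theorem~\ref{main}.

Let $M$ be strictly pseudoconvex, with a CR function $\zeta$ such that
$\der\zeta\dz\der\bar\zeta\neq0$. Take $\mu=\der\zeta$ and rescale
$\lambda$ so that
$\der\lambda=2i\mu\dz\bar\mu+(c\mu+\bar c\bar\mu)\dz\lambda$ for some
function $c$ on $M$. With $f=r-i$ put
$$\theta^1=f\mu,\qquad\theta^2=\bar f\bar\mu,\qquad\theta^3=\lambda,\qquad
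\theta^4=\der r+\bar fc\,\mu+f\bar c\,\bar\mu.$$
The metric $2(\theta^1\theta^2+\theta^3\theta^4)$ is a lift: it has the
form (\ref{met}) in the coordinate $\arctan r$. We find
\begin{align*}
\der\Sigma_0&=(\der r+f\bar c\,\bar\mu)\dz\mu\dz\lambda
=f^{-1}\theta^4\dz\Sigma_0,\\
\der\Sigma_1&=r\,\der r\dz\mu\dz\bar\mu
+\tfrac12(\der\lambda\dz\theta^4-\lambda\dz\der\theta^4)\\
&\equiv(r+i)\,\der r\dz\mu\dz\bar\mu=2f^{-1}\theta^4\dz\Sigma_1,
\end{align*}
because the two terms in $\bar c\,\bar\mu\dz\lambda\dz\der r$ cancel.
Comparison with (\ref{dS}), using (\ref{test}), gives
$\omega=f^{-1}\theta^4$ and then $B\in\cI$. Thus
$A=f^{-1}\theta^1=\der\zeta$, and $\Omega_0=A\dz B$ is a multiple of
$\Sigma_0$. By (\ref{ric}), $Ric(g)|_N=0$. Together with Theorem~\ref{t1}
this proves Theorem~\ref{t2}.

\subsection{The second CR function}
\subsubsection{An aligned null Maxwell field}
The second function is found by integrating a closed 2-form.

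\begin{lemma}\label{jac}
If $M$ has a CR function $\zeta$ with $\der\zeta\dz\der\bar\zeta\neq0$ and
an aligned null Maxwell field $\cF$, then it is locally embeddable.
\end{lemma}
\begin{proof}
Choose coordinates $({\rm Re}\,\zeta,{\rm Im}\,\zeta,u)$ and a primitive of
$\cF$. Its $\der u$ component can be removed by subtracting an exact form,
so $\cF=\der(a\,\der\zeta+b\,\der\bar\zeta)$. Since $\zeta$ is a CR
function, $\cF\dz\der\zeta=0$, which says that $b_u=0$. Solve
$\varphi_{\bar\zeta}=b$ in the $\zeta$ plane and put
$\eta=a-\varphi_\zeta$. Then
$a\,\der\zeta+b\,\der\bar\zeta=\eta\,\der\zeta+\der\varphi$, and so
$$\der\eta\dz\der\zeta=\cF\neq0.$$
In particular $\der\eta\dz\cF=0$, so $\eta$ is a CR function.
\end{proof}

By Theorem~\ref{t1} and this lemma, conditions (i) and (ii) of
Theorem~\ref{t3} imply embeddability. Conversely, let $(\zeta,\eta)$ be an
embedding. Then $\der\zeta\dz\der\eta$ gives (ii). At any point one of
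$\der\zeta$, $\der\eta$ has a nonzero $\mu$ component, so Theorem~\ref{t2}
gives (i). This proves Theorem~\ref{t3}.

\subsubsection{Petrov types $II$, $D$, $III$ and $N$}\label{types}
Let $W_{ijkl}$ be the Weyl tensor and $W_{ij}=\tfrac12W_{ijkl}\theta^{kl}$.
Its symmetries and tracelessness give the usual expansion
\cite[Chapter 3]{ksmh}
\begin{equation}\label{W}
W_n=\Psi_{n+2}\,\Sigma_0-2\Psi_{n+1}\,\Sigma_1+\Psi_n\,\Sigma_2,
\qquad n=0,1,2,
\end{equation}
in terms of the \emph{Weyl scalars}
$$(\Psi_0,\Psi_1,\Psi_2,\Psi_3,\Psi_4)
=(W_{2424},-W_{2412},W_{2413},-W_{1312},W_{1313}).$$
Up to signs and complex conjugation these are the scalars of \cite{hln}.
They determine the Weyl tensor, and where they all vanish the \emph{Petrov
type} is $0$. Elsewhere they are the coefficients of a binary quartic whose
roots are the principal null directions. The type is $I$, $II$, $D$, $III$
or $N$ according as the roots have multiplicities $[1111]$, $[112]$,
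$[22]$, $[13]$ or $[4]$. The multiplicity of $k$ is the least $j$ with
$\Psi_j\neq0$.

Now assume the hypotheses of Theorem~\ref{main}. The Einstein equations say
that
\begin{equation}\label{ein}
\Omega_{ij}=W_{ij}+\tfrac13\Lambda\,\Sigma_{ij}.
\end{equation}
Hence the forms $W_n$ satisfy (\ref{B}), because $\Omega_n$ and $\Sigma_n$
do. Moreover $\Psi_0=\Psi_1=0$ by Lemma~\ref{gs}. Unless the type is $0$,
the direction $k$ is therefore a multiple root, with $j=2$ for the types
$II$ and $D$, $j=3$ for type $III$, and $j=4$ for type $N$. In particular
$j$ is locally constant.

\begin{proposition}\label{key}
Take the coframe of Proposition~\ref{gauge} on an Einstein lift. Suppose
that $\Psi_0=\dots=\Psi_{j-1}=0$ and $\Psi_j\neq0$ near a point, where
$j\in\{2,3,4\}$. Then, for any local branch of the root, the 2-form
$$\cF=\Psi_j^{1/(5-j)}\,\theta^1\dz\theta^3$$
is closed.
\end{proposition}
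\begin{proof}
Since $B\dz\Sigma_0=0$, equation (\ref{B}) gives
$\der\Sigma_0=2A\dz\Sigma_1$. Put $n=j-2$. By (\ref{W}),
$$W_{n-1}=0,\qquad W_n=\Psi_j\Sigma_0,\qquad
W_{n+1}\equiv-2\Psi_j\Sigma_1,$$
whenever the index lies between $0$ and $2$. As
$A\dz\Sigma_0=B\dz\Sigma_0=0$, equation (\ref{B}) for $W_n$ reads
$$\der(\Psi_j\Sigma_0)=-2(4-j)\,\Psi_j\,A\dz\Sigma_1
=-(4-j)\,\Psi_j\,\der\Sigma_0.$$
Thus $\der\Psi_j\dz\Sigma_0+(5-j)\,\Psi_j\,\der\Sigma_0=0$, which is
$\der\cF=0$.
\end{proof}

On a slice $r={\rm const}$ the form $\cF$ is a closed, nowhere zero
multiple of $\lambda\dz\mu$. Theorem~\ref{t1} and Lemma~\ref{jac} now prove
Theorem~\ref{main} for every type except $0$.

\subsubsection{Petrov type $0$}
Here the Weyl tensor vanishes on an open set, so the metric is conformally
flat there.

\begin{lemma}\label{kerr}
If $M$ has a conformally flat lift, then it is locally embeddable.
\end{lemma}
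\begin{proof}
Choose coordinates $u$, $v$ (real) and $w$ (complex), centered at a given
point of $\cM$, in which $g$ is a multiple of
$\der w\,\der\bar w+\der u\,\der v$. By a linear change we arrange that
$(\der w,\der\bar w,\der u,\der v)$ equals
$(\theta^1,\theta^2,\theta^3,\theta^4)$ at the origin. Near the origin $N$
is a graph over the span of $\partial_v$ and $\partial_{\bar w}$. Being
totally null, it is spanned by
$$X=\partial_v-z\,\partial_w,\qquad Y=\partial_{\bar w}+z\,\partial_u,$$
for a complex function $z$ with $z(0)=0$. The bracket
$[X,Y]=(Xz)\,\partial_u+(Yz)\,\partial_w$ lies in $N$, which forces
$Xz=Yz=0$. Hence $X$ and $Y$ annihilate
$$\zeta=w+zv\qquad{\rm and}\qquad\eta=u-z\bar w.$$
So $\der\zeta$ and $\der\eta$ are combinations of $\lambda$ and $\mu$, and
at the origin they equal $\theta^1$ and $\theta^3$. The restrictions of
$\zeta$ and $\eta$ to the slice through the origin give the embedding.
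\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Strict pseudoconvexity entered that proof only through $\rho\neq0$. It may
therefore be replaced by the divergence condition of Theorem~\ref{t1}.
\end{remark}

\begin{remark}
For $j=2$ we used (\ref{B}) only with $n=0$, and hence (\ref{ein}) only for
$\Omega_0$ and $\Omega_1$. A term $\Phi\,\lambda\otimes\lambda$ in the
Ricci tensor contributes to neither of these. So the argument also gives
the result of \cite{hln} that a strictly pseudoconvex $M$ is locally
embeddable if it has a lift of type $II$ or $D$ with
$Ric(g)=\Lambda g+\Phi\,\lambda\otimes\lambda$.
\end{remark}

\end{document}
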